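\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathbf G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A magnetoplasmon line in every gap of the Hofstadter butterfly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The far-infrared absorption of a square-modulated two-dimensional electron gas is obtained analytically from the time-dependent Hartree equations in the strong-field limit, for any rational or irrational number $\phi$ of flux quanta per cell. With the Coulomb fields retained at the fundamental wave vectors of the lattice, the response is an invertible transform of the occupied Hofstadter density of states. We prove that every gap of the occupied spectrum contains exactly one sharp absorption line, and that one more line lies beyond its edge. At irrational flux these lines exhaust the oscillator strength, however weak the interaction. The effect of all remaining Coulomb harmonics obeys an explicit bound proportional to $e^{-\pi/\phi}$.
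\end{abstract}

\maketitle

Parts of the Hofstadter subband structure \cite{Hofstadter,Pfannkuche} of a two-dimensional electron gas (2DEG) have been resolved by transport in semiconductor superlattices \cite{Albrecht} and in moir\'e materials \cite{Dean}. An optical counterpart was proposed by Gudmundsson and Gerhardts \cite{GG96}. They computed the far-infrared (FIR) absorption in the Hartree approximation for two, three and four flux quanta per cell, and found magnetoplasmon peaks that follow the subbands. The butterfly, however, is an infinite hierarchy of gaps. Does the absorption of an interacting 2DEG retain the whole hierarchy, and can the butterfly be recovered from it?

The difficulty lies in the screening. It reshapes the Landau bands \cite{GG95}, and it must enter the ground state and the response consistently if Kohn's theorem \cite{Kohn} is to be respected. Later self-consistent calculations have treated antidot lattices at rational flux \cite{Anisimovas} and real-time excitation at integer flux \cite{G21}. A self-similar absorption spectrum has been computed for independent electrons in twisted bilayer graphene \cite{Moon}. All these results are numerical, and we know of no analytic result for the interacting butterfly, nor of any at irrational flux. A different problem is mathematically closer to ours: a point defect in the Hofstadter lattice has been found numerically to bind a state in each gap \cite{Diop,Matsuki}.

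Here we answer both questions for the interband absorption near the cyclotron frequency, which is the strong and experimentally accessible part of the spectrum in Ref.~\cite{GG96}. We use the Hartree model of that work in the dipole limit and, as Kallin and Halperin did for impurities \cite{Kallin}, to leading order in the inverse cyclotron energy. We first keep the Coulomb fields on the first shell of the reciprocal lattice, in the ground state and in the response alike, and solve the resulting equations exactly. We then bound the effect of all other shells.

Spinless electrons of density $n_s$ and mass $m^*$ move in a perpendicular magnetic field and in the potential $V(\mathbf r)=V_0(\cos gx+\cos gy)$, with $g=2\pi/L$ and $V_0>0$. The magnetic length is $l$, the dielectric constant is $\kappa$, and the flux per cell is $\phi=L^2/2\pi l^2$. For a reciprocal lattice vector $\G$ we write
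\begin{equation}
\xi_\G=\frac{G^2l^2}{2},\qquad u_\G=\frac{e^2e^{-\xi_\G}}{\kappa l^2G}.
\end{equation}
On the first shell, $G=g$, these quantities are denoted by $\xi=\pi/\phi$ and $u$. The strong-field limit is $\hbar\omega_c\to\infty$ at fixed $l$, $L$, $V_0$, $e^2/\kappa$ and temperature $T$. We begin with the lowest Landau band, at filling $0<\nu\le1$.

Let $\mathbf R$ be the guiding center and $\rho_\G=e^{i\G\cdot\mathbf R}$, so that $\rho_\G\rho_{\G'}=e^{il^2\G\times\G'/2}\rho_{\G+\G'}$. The trace per flux quantum is given by $\tau(\rho_\G)=\delta_{\G,0}$. The $\rho_\G$ are an orthonormal basis for the scalar product $\langle X,Y\rangle=\tau(X^\dagger Y)$. We write $\|X\|$ for the corresponding norm and $X_\G=\tau(X\rho_{-\G})$ for the coefficients. The Landau-level matrix elements that we need are
\begin{equation}
\langle n|e^{i\G\cdot\mathbf r}|n\rangle=L_n(\xi_\G)e^{-\xi_\G/2}\rho_\G,\qquad
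\langle n+1|e^{i\G\cdot\mathbf r}|n\rangle=\frac{c_\G L_n^1(\xi_\G)}{\sqrt{n+1}}\,e^{-\xi_\G/2}\rho_\G,
\label{form}
\end{equation}
where $L_n$ and $L_n^1$ are Laguerre polynomials and $|c_\G|^2=\xi_\G$.

A density matrix $\gamma$ in the lowest band has the density harmonics $e^{-\xi_\G/2}\gamma_\G/2\pi l^2$. Apart from the kinetic energy, the Hartree Hamiltonian of band $n$ is therefore
\begin{equation}
H_n=L_n(\xi)\,w_0h+\sum_{\G\ne0}L_n(\xi_\G)u_\G\gamma_\G\rho_\G,\qquad
h=\sum_{G=g}\rho_\G,\qquad w_0=\tfrac12V_0e^{-\xi/2}.
\label{Hn}
\end{equation}
Self-consistency requires that $\gamma$ be the Fermi--Dirac density matrix of $H_0$ with $\tau(\gamma)=\nu$. The self-consistent potential is unique. Indeed, each of two solutions minimizes the free energy of its own Hamiltonian, so that
\[
0\ge\tau[(H_0-H_0')(\gamma-\gamma')]=\sum_{\G\neq0} u_\G|\gamma_\G-\gamma'_\G|^2 .
\]
This argument also applies when the sum is restricted to the first shell.

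The operator $h$ is Harper's operator with frequency $\alpha=1/\phi$. Its density of states $N$, defined by $\tau(\varphi(h))=\int\varphi\,dN$, is that of the critical almost Mathieu operator and depends only on $\alpha$ modulo 1. It is an even probability measure without atoms, supported on the spectrum $\Sigma\subset[-4,4]$. We use the following known facts.
\begin{itemize}
\item For $\alpha=p/q$ in lowest terms there is a polynomial $Q$ of degree $q$ such that $\Sigma=Q^{-1}([-4,4])$ and $dN/dt=|Q'(t)|\varrho(Q(t))/q$ \cite{Chambers}. Here $\varrho$ is the zero-field density of states of the square lattice, which is at least $1/4\pi$ on $[-4,4]$. The $q$ subbands are disjoint, except that the two central ones touch when $q$ is even \cite{vanMouche}. Thus $Q'\neq0$ on $\Sigma\setminus\{0\}$.
\item For irrational $\alpha$, $\Sigma$ is a Cantor set of zero Lebesgue measure \cite{AK}. By the Thouless formula \cite{AS}, $\Gamma(z)=\int\ln|t-z|\,dN(t)$ is the Lyapunov exponent and hence nonnegative. It vanishes everywhere on $\Sigma$ \cite{BJ}.
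\end{itemize}

We now restrict the Coulomb sums to $G=g$ and seek a solution $H_0=wh$ with $w>0$. Let $t$ denote the spectral variable of $-h$, so that the Fermi function $f(t)$ increases with $t$. We define
\begin{equation}
dm(t)=\nu^{-1}f(t)\,dN(t),\qquad \bar t=\int t\,dm\ge0,\qquad b=\frac{u\nu}{4w_0}.
\end{equation}
The probability measure $m$ is the occupied density of states, and $b$ measures the interaction against the bare modulation. A rotation by $90^\circ$ preserves $\tau$ and $h$. Therefore
\begin{equation}
\tau(\varphi(h)\rho_{-\G})=\tfrac14\tau(h\varphi(h))\qquad(G=g)
\label{sym}
\end{equation}
for every function $\varphi$, and Eq.~(\ref{Hn}) reduces to
\begin{equation}
H_n=L_n(\xi)\,wh,\qquad w=w_0(1-b\bar t).
\label{w}
\end{equation}
For $T>0$, $\bar t$ is continuous in $w$ and vanishes at $w=0$, so there is a solution with $0<w\le w_0$. For $T=0$, $\bar t$ does not depend on $w$, and there is a solution if $b\bar t<1$. Otherwise the screening is perfect and no butterfly is left; we exclude this case. The support $K$ of $m$ is $\Sigma$ if $T>0$. At $T=0$ it is the occupied part $\Sigma\cap[t_-,\infty)$, where $t_-=\min K$.

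To obtain the absorption we apply a uniform field of amplitude $\mathcal E_0$ and frequency $\omega=\omega_c+\Omega/\hbar$. In the strong-field limit only the interband part $X\,|1\rangle\langle0|\,e^{-i\omega t}$ of the induced density matrix is resonant. By Eq.~(\ref{form}) it carries the density harmonics $c_\G^*e^{-\xi_\G/2}X_\G/2\pi l^2$. The linearized Hartree equation is then
\begin{equation}
\Omega X=H_1X-XH_0+(d+\cU X)\gamma,\qquad
\cU X=\sum_{\G\neq0}\xi_\G u_\G X_\G\rho_\G,
\end{equation}
where $d$ is the dipole coupling, $|d|^2=e^2\mathcal E_0^2l^2/8$. With $\psi=\gamma^{1/2}$ and $X=Y\psi$ this becomes
\begin{equation}
(\Omega-\cL)Y=d\,\psi,\qquad \cL Y=H_1Y-YH_0+[\cU(Y\psi)]\psi .
\label{L}
\end{equation}
The operator $\cL$ is bounded and self-adjoint. Equation~(\ref{L}) holds with all shells, or with the first shell only. We measure the detuning by $z=\Omega/\xi w$ and set
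\begin{equation}
\Pi(z)=\frac1\nu\Big\langle\psi,\Big(\frac{\cL}{\xi w}-z\Big)^{-1}\psi\Big\rangle=\int\frac{dA(t)}{t-z}.
\end{equation}
The absorbed power per area is proportional to $-\im[d^*\tau(X)]$, which gives
\begin{equation}
P(\omega)\,d\omega=\frac{\pi n_se^2\mathcal E_0^2}{4m^*}\,dA(z).
\end{equation}
The probability measure $A$ is thus the distribution of oscillator strength.

Our results for the first-shell equations are expressed through
\begin{equation}
F(z)=\int\frac{dm(t)}{t-z},\qquad D(z)=1+bz+bz^2F(z).
\end{equation}
They hold for every flux, filling and temperature with $w>0$, and for every $b>0$.

(i) \emph{The absorption and the occupied density of states determine each other:}
\begin{equation}
\Pi=\frac{(1-bz)F-b}{1+bz+bz^2F},\qquad
F=\frac{(1+bz)\Pi+b}{1-bz-bz^2\Pi}.
\label{main}
\end{equation}

(ii) \emph{There is exactly one sharp line in each gap of $K$, one more above $K$, and no other. The lines lie at the real zeros $z_j$ of $D$ outside $K$, and their oscillator strengths are}
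\begin{equation}
S_j=\frac{1}{b\,z_j^2D'(z_j)}>0 .
\label{S}
\end{equation}

(iii) \emph{At irrational flux $\sum_jS_j=1$, and the Cantor set $K$ carries no absorption. At rational flux the remaining strength forms a continuum on $K$ with density $m'(t)/|D(t+i0)|^2$.}

To derive (i), take $Y=\varphi(h)\psi$. The two Landau bands are multiples of the same Harper operator \cite{Pfannkuche}, and Eq.~(\ref{w}) gives $H_1Y-YH_0=-\xi whY$. Equation~(\ref{sym}) gives $\cU(Y\psi)=\frac14\xi u\,\tau(h\varphi\gamma)\,h$. The vectors of this form therefore span an invariant subspace of $\cL$ that contains $\psi$. We identify it with $L^2(m)$, so that $\psi/\sqrt\nu$ becomes the constant function $1$. On this subspace
\begin{equation}
\frac{\cL}{\xi w}=M\equiv t+c\,|t\rangle\langle t|,\qquad c=\frac{u\nu}{4w}=\frac{b}{1-b\bar t}.
\label{M}
\end{equation}
The dynamical screening is a perturbation of rank one. Put
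\[
F_1=\int\frac{t\,dm}{t-z}=1+zF,\qquad F_2=\int\frac{t^2dm}{t-z}=\bar t+zF_1 .
\]
Then
\begin{equation}
D=1+bzF_1=\frac{w}{w_0}+bF_2=\frac w{w_0}(1+cF_2),
\label{D}
\end{equation}
and the resolvent identity yields
\begin{equation}
\Pi=F-\frac{cF_1^2}{1+cF_2}=F-\frac{bF_1^2}{D}=\frac{F-bF_1}{D}.
\label{res}
\end{equation}
This is the first formula in Eq.~(\ref{main}), and solving it for $F$ gives the second. The static screening has canceled against part of the dynamical one, leaving only the bare ratio $b$.

Statements (ii) and (iii) rest on the fact that $N$ is nowhere thin on its support. We claim that, at every flux and for every $t_0\in\Sigma\setminus\{0\}$,
\begin{equation}
\limsup_{\eta\downarrow0}\int\frac{\eta\,dN(t)}{(t-t_0)^2+\eta^2}>0,\qquad
\int\frac{dN(t)}{|t-t_0|}=\infty .
\label{thick}
\end{equation}
At rational flux both relations hold because $dN/dt$ is bounded below on at least one side of $t_0$.

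At irrational flux we use a comparison in the spirit of Deift and Simon \cite{DS}. Let $\Gamma_0(z)=\operatorname{Re}\operatorname{arcosh}(z/4)$ be the Green function of the interval $[-4,4]$. Outside this interval $\Gamma-\Gamma_0$ is harmonic, and it is bounded at infinity. Its lower limit on the interval is nonnegative, because $\Gamma\geq0$ and $\Gamma_0$ vanishes there. The minimum principle gives $\Gamma\ge\Gamma_0$. Since $|\im z|\le4\sinh\Gamma_0(z)$ and $\Gamma(t_0)=0$, we obtain
\begin{equation}
\frac12\int\ln\Big[1+\frac{\eta^2}{(t-t_0)^2}\Big]dN(t)=\Gamma(t_0+i\eta)-\Gamma(t_0)\ge\operatorname{arsinh}\frac\eta4 .
\label{low}
\end{equation}
The left side is the integral from $0$ to $\eta$ of the first expression in Eq.~(\ref{thick}). The upper limit of that expression is therefore at least $1/4$. Now suppose that the second integral in Eq.~(\ref{thick}) were finite. Since $\frac12\ln(1+v^2)\le|v|$, dominated convergence would make the left side of Eq.~(\ref{low}) $o(\eta)$, a contradiction. This proves the claim.

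If $t_0\in K$ is different from $0$ and from $t_-$, then $t^2dm$ exceeds a positive multiple of $dN$ near $t_0$. At all such points Eq.~(\ref{thick}) therefore holds with $t^2dm$ in place of $dN$. They include the top of $K$ and both edges of every gap of $K$. In fact, if $t_-$ were a gap edge it would be isolated in $K$, and if $0$ were a gap edge it would by symmetry be isolated in $\Sigma$. Both are impossible for measures without atoms.

We can now locate the lines. Outside $K$ the function $D$ is real, and $D'=b\int t^2(t-z)^{-2}dm>0$. By Eqs.~(\ref{D}) and (\ref{thick}) it rises from $-\infty$ to $+\infty$ across each gap. Above $K$ it rises from $-\infty$ to $w/w_0>0$. Below $K$ it is positive. Hence $D$ has exactly one simple zero in each gap, one above $K$, and none below. At a zero $bz_jF_1(z_j)=-1$, and the residue of Eq.~(\ref{res}) gives Eq.~(\ref{S}). Elsewhere outside $K$ the function $\Pi$ is real and analytic, so there is no further absorption.

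It remains to examine $K$ itself, for which we use the Aronszajn--Donoghue argument \cite{Simon}. Since $m(\{0\})=0$, the function $t$ is a cyclic vector for multiplication by $t$, and hence for $M$. Thus $A$ is absolutely continuous with respect to the spectral measure of $M$ in this vector. That measure has the Stieltjes transform
\[
\frac{F_2}{1+cF_2}=\frac1c\Big(1-\frac{w}{w_0D}\Big).
\]
Its singular part is carried by the points at which the imaginary part of this transform diverges. The singular part of $A$ is therefore carried by the points $t_0$ at which $D(t_0+i\eta)\to0$. No point of $K$ has this property:
\begin{itemize}
\item At $t_0=0$ we have $D(i\eta)\to1$, because $|F(i\eta)|\le1/\eta$.
\item At $t_0=t_-$ we have $\operatorname{Re}F_2\ge0$, so that $\operatorname{Re}D\ge w/w_0$.
\item At every other point $\limsup\im D>0$, by Eq.~(\ref{thick}).
\end{itemize}
Consequently $A$ has neither atoms nor a singular continuous part on $K$. At irrational flux $K$ has zero measure, so $A(K)=0$. At rational flux we use that the first map in Eq.~(\ref{main}) has real coefficients and unit determinant for real $z$. Hence $\im\Pi=\im F/|D|^2$ almost everywhere on the real axis. This completes the proof of (ii) and (iii). General rank-one theory \cite{SW} would give a pure line spectrum only for almost every coupling. It is Eq.~(\ref{low}) that removes all exceptions.

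At irrational flux the interaction thus changes the character of the spectrum. For $b=0$ we have $A=m$: the absorption is singular continuous and is a scaled copy of the occupied butterfly. For any $b>0$ all the strength lies in the gaps, and the absorption is the negative image of the butterfly. It has recently been shown that at every irrational $\alpha$ each value $s\alpha$ (mod 1) of the integrated density of states, with integer $s\ne0$, belongs to an open gap \cite{Dry}. Combined with (ii), this gives one line for each Hall integer $s$ when $T>0$ or $\nu=1$, the outer line taking the label $s=0$.

At rational flux with odd $q$ and $T=0$, the number of lines equals the number of subbands that are at least partly occupied. For $\phi=3$ this gives two lines at $\nu=1/2$ and three at $\nu=5/6$, the numbers of interband peaks reported in Ref.~\cite{GG96}. The comparison is qualitative, since that calculation includes band mixing, higher shells and a finite wave vector.

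The solution extends to higher fillings. Let the bands below band $n\geq1$ be full, let band $n$ have filling $0<\nu<1$, and let $T>0$. Put $a_k=L_k^1(\xi)/(k+1)$ and assume $a_na_{n-1}\ne0$. The resonant transitions are $k\to k+1$ with $k=n$ and $k=n-1$, and their occupation differences are $f$ and $1-f$. Let $E$ be the spectral variable of $h$. Because $L_{k+1}-L_k=-\xi a_k$, the transition $k\to k+1$ has the detuning $t=-a_kE$. By Eq.~(\ref{form}), its coupling to the first-shell density is proportional to $\sqrt{k+1}\,a_kE$, which is $-t$ times its dipole element $\sqrt{k+1}$. We therefore recover Eq.~(\ref{M}), with $\nu$ replaced by $n+\nu$. The measure $(n+\nu)m$ is now the sum of the images of $(n+1)f\,dN$ and $n(1-f)\,dN$ under the two maps $E\mapsto t$. The identity $L_n^1-L_{n-1}^1=L_n$ shows that self-consistency again reads $w=w_0(1-b\bar t)$. The support $K=a_n\Sigma\cup a_{n-1}\Sigma$ is symmetric, has no isolated points, and inherits Eq.~(\ref{thick}). Statements (i)--(iii) follow as before.

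We return to the lowest band and restore the full Coulomb interaction. A tilde marks quantities computed with all shells at the same $\nu$ and $T$, and $\widetilde\Pi$ is defined with the same unit $\xi w$ as $\Pi$. Let $\sigma=\sqrt{\nu(1-\nu)}$. We set $\Theta=4k_BT$ if $T>0$. If $T=0$ and the chemical potential lies in a gap of $H_0$, we let $\Theta$ be half the width of that gap. For $\nu=1$ we may take $\Theta=\infty$.

(iv) \emph{In each of these cases, for $\phi\le\pi$ and $\im z=\eta>0$,}
\begin{equation}
\eta\,|\widetilde\Pi(z)-\Pi(z)|\le\frac\delta\eta+\frac{3u}{\Theta}e^{-\xi},\qquad
\delta=\frac uw\,e^{-\xi}\Big[\sqrt2+\sigma\Big(3+\frac{17u}\Theta\Big)\Big].
\label{err}
\end{equation}

To prove this we first compare the two ground states. Put $\Delta=\tilde\gamma-\gamma$ and $a=\|\tilde\psi-\psi\|$. Since $\Delta=\tilde\psi(\tilde\psi-\psi)+(\tilde\psi-\psi)\psi$, we have $\|\Delta\|\le2a$. For $\nu=1$ both vanish. For $\nu<1$ we have
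\begin{equation}
\Theta a^2\le-\tau[(\tilde H_0-H_0)\Delta].
\label{mono}
\end{equation}
For $T>0$ this follows from $H_0-\mu=-k_BT\Lambda(\gamma)$, with $\Lambda(p)=\ln[p/(1-p)]$, and from the same relation with tildes. One integrates the elementary inequality
\[
(p-p')[\Lambda(p)-\Lambda(p')]\ge(p-p')\ln(p/p')\ge4(\sqrt p-\sqrt{p'})^2
\]
against the trace of the product of the spectral measures of $\tilde\gamma$ and $\gamma$, which is a positive measure. For $T=0$, $\gamma$ is a projection and $\tau(\tilde H_0\Delta)\le0$. With $\mu$ at midgap,
\[
\tau(H_0\Delta)=\tau\big\{|H_0-\mu|\,[(1-\gamma)\tilde\gamma(1-\gamma)+\gamma(1-\tilde\gamma)\gamma]\big\}
\ge2\Theta[\nu-\tau(\gamma\tilde\gamma)]\ge\Theta a^2,
\]
where the last step uses $\tilde\psi\ge\tilde\gamma$. This establishes Eq.~(\ref{mono}).

Next we write
\[
\tilde H_0-H_0=u\sum_{G=g}\Delta_\G\rho_\G+W,\qquad W=\sum_{G>g}u_\G\tilde\gamma_\G\rho_\G .
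\]
The first term makes a nonpositive contribution to the right side of Eq.~(\ref{mono}), so $\Theta a^2\le2a\|W\|$. Moreover $\sum_{\G\ne0}|\tilde\gamma_\G|^2=\tau(\tilde\gamma^2)-\nu^2\le\sigma^2$, and $u_\G\le ue^{-\xi}/\sqrt2$ for $G>g$. Hence
\begin{equation}
a\le\sqrt2\,\sigma ue^{-\xi}/\Theta .
\label{a}
\end{equation}

The difference $\tilde\cL-\cL$ consists of four parts, whose operator norms we bound in turn. We use $\xi\ge1$, so that $1+|L_1(\xi_\G)|=\xi_\G$. On the shell $G^2=jg^2$ we have $\xi_\G u_\G=\xi u\sqrt j\,e^{-(j-1)\xi}$.
\begin{itemize}
\item The first-shell changes of $H_0$ and $H_1$ contribute at most $\xi u\sum_{G=g}|\Delta_\G|\le4\xi ua$.
\item The higher shells in $\tilde H_0$ and $\tilde H_1$ contribute at most $\sum_{G>g}\xi_\G u_\G|\tilde\gamma_\G|\le3\sigma\xi ue^{-\xi}$. This is the Schwarz inequality together with $\sum_{G>g}je^{-2(j-2)\xi}=8+16e^{-4\xi}+40e^{-6\xi}+\dots<9$.
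\item The first-shell kernel is $\xi u\sum_{G=g}|\rho_\G\psi\rangle\langle\rho_\G\psi|$. Replacing $\psi$ by $\tilde\psi$ changes it by at most $8\xi ua$.
\item The higher shells of the kernel contribute at most $\max_{G>g}\xi_\G u_\G=\sqrt2\,\xi ue^{-\xi}$.
\end{itemize}
By Eq.~(\ref{a}) the sum of these bounds is at most $\xi w\delta$. The resolvent identity then gives $|\widetilde\Pi-\Pi|\le\delta/\eta^2+2a/(\eta\sqrt\nu)$, and Eq.~(\ref{err}) follows.

At resolution $\eta$ a line gives a peak with $\eta\im\Pi(z_j+i\eta)\ge S_j$. The higher shells may shift and broaden the lines, but such a peak survives whenever $S_j$ is large compared with the right side of Eq.~(\ref{err}). The window $1/2\le\phi\le2/3$ contains the entire butterfly up to its mirror symmetry, and there $e^{-\xi}<0.009$. For example, $\phi=(\sqrt5-1)/2$, $\nu=1$ and $b=0.2$ give $\delta\approx0.007$, while the root-mean-square width of $N$ is $2$. The solution is also asymptotically exact for the full Coulomb interaction, for every Harper frequency $\alpha$. Along the fluxes $\phi=1/(\alpha+k)$, with integer $k\to\infty$ and fixed $b$, $\nu$ and $k_BT/w_0$, the function $\Pi$ does not change and the bound (\ref{err}) is $O(e^{-\pi k})$. At the fluxes $\phi=2$--$4$ of Ref.~\cite{GG96} the factor $e^{-\xi}$ is not small, and we claim no quantitative accuracy there.

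Kohn's theorem appears here as an identity that holds at every flux, with all shells or with the first alone. Inserting $Y=\psi$ in Eq.~(\ref{L}), we find that the Hartree terms in $H_1-H_0$ cancel against $\cU\gamma$:
\begin{equation}
\cL\psi=-\xi w_0h\psi .
\end{equation}
Only the bare modulation shifts or splits the cyclotron line. In the first-shell solution the mean detuning of the absorption is $\xi w_0\bar t$. Its measurement fixes $w$ through Eq.~(\ref{w}), and with it the frequency scale needed for the inversion in Eq.~(\ref{main}). For $\nu=1$ we also have $\tilde\cL h=\cL h$. The first four moments of our solution are then exact for the full Coulomb interaction at every flux.

In summary, the strong-field Hartree absorption with first-shell screening retains the complete gap hierarchy of the occupied Hofstadter spectrum. Each gap holds one dipole-active magnetoplasmon, with a frequency and strength given by explicit formulas. At irrational flux these modes and one outer mode take all the oscillator strength, and at every flux the occupied density of states can be reconstructed from the absorption. The higher Coulomb harmonics are controlled by Eq.~(\ref{err}), whose bound is exponentially small in the inverse flux. Exchange and correlation, Landau-band mixing and the weak intraband absorption are not covered by these results.

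\end{document}
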